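# Universal critical set of period doublings in networks of parametrically forced damped pendulums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling critical set of synchronous period doublings for identical parametrically forced damped pendulums on an arbitrary undirected network. We assume that a single pendulum converges under renormalization to the Feigenbaum fixed point, and we verify this at infinitely many driving amplitudes for weak damping. The rescaled asynchronous Lyapunov exponent converges to an explicit universal function. For two pendulums it follows that there is exactly one critical line segment per scale factor $\alpha=-2.5029\ldots$, and exactly three kinds of critical behavior. The ratio of the two ends of a segment tends to a universal constant $\rho$, with $4/3<\rho<3/2$. A network keeps infinitely many segments if the spread of its Laplacian eigenvalues modulo $\alpha^2$ is below $\rho$, and loses all weak-coupling segments if the spread is above $\rho$. This disproves the reported dichotomy between global and nonglobal coupling.

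## I. Introduction

Identical oscillators coupled through differences of their states always admit synchronous motions. When one oscillator reaches chaos by period doubling, the coupling strengths $c$ for which the cascade stays stable in the coupled system form the *critical set*.

For coupled one-dimensional (1D) maps, renormalization analyses give the coupling eigenvalues $\alpha$ and $2$ [1,2]. Kim and Kook found an infinite family of critical line segments and associated three kinds of critical behavior with three fixed maps [3,4]. Kim and Lee [5] observed the same picture numerically in two coupled parametrically forced damped pendulums (PFDP's). For rings they concluded that the infinite family requires global coupling, and that every nonglobal coupling leaves only the zero-coupling point and one segment. Kim and Hu [6] drew the same distinction for inverted pendulums. To our knowledge, none of these descriptions of the critical set has been proved.

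Here we prove the two-pendulum picture near zero coupling, obtain its scaling functions in closed form, and replace the ring statement by a sharp criterion for all networks. In particular, a ring of $N$ pendulums with coupling range $K$ keeps infinitely many segments whenever $2K+1\ge 7N/8$.

We use the Hénon renormalization of de Carvalho, Lyubich, and Martens [7], the published rigorous bounds on the Feigenbaum function [8], and the mode decomposition of Pecora and Carroll [9]. Network stability sets with several components have been observed before [10]. No simulations are used.

Section II sets up the problem. Section III treats two pendulums, Sec. IV treats networks, and Sec. V gives a summary.

## II. Stability, residues, and Lyapunov exponents in two coupled PFDP's

Consider
$$\ddot x_1=f(x_1,\dot x_1,t)+\tfrac c2[u(x_2)-u(x_1)],\qquad \ddot x_2=f(x_2,\dot x_2,t)+\tfrac c2[u(x_1)-u(x_2)],$$
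where
$$f(x,\dot x,t)=-2\pi\gamma\dot x-2\pi(\omega_0^2-A\cos2\pi t)\sin2\pi x,\qquad\gamma>0 .$$
We take $u'$ to be positive, real analytic, and single-valued along the orbits considered. Linear coupling is $u'=1$. An asynchronous perturbation $\zeta$ of a synchronous orbit $x(t)$ obeys
$$\ddot\zeta+2\pi\gamma\dot\zeta+\big[4\pi^2(\omega_0^2-A\cos2\pi t)\cos2\pi x(t)+c\,u'(x(t))\big]\zeta=0.\tag{1}$$

### A. The Feigenbaum function

Let $g$ be the even analytic function of [8], with $g(X)=\alpha g(g(X/\alpha))$, $g(0)=1$, and $\alpha=-2.5029078\ldots$. Put
$$\psi_0(X)=X/\alpha,\quad\psi_1(X)=g(X/\alpha),\quad I=[1/\alpha,1],\quad J=\psi_1(I)=[0.7589\ldots,1].$$
The enclosures in [8] give $g''<0$ on $I$, $|g'|\le1.2$ on $\psi_0(I)$, $2\le|g'|\le|\alpha|$ on $J$, and
$$|g(X)-(1-1.527633X^2+0.104815X^4+0.026706X^6)|\le10^{-4}X^2\qquad(|X|\le0.4).\tag{2}$$
Differentiating the functional equation gives
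$$g'(X)=g'(\psi_0X)\,g'(\psi_1X),\qquad g'(1)=\alpha.\tag{3}$$

For a binary word $w$, let $\psi_w$ be the corresponding composition of $\psi_0$ and $\psi_1$. The invariant measure $\mu$ on the attractor of $g$ satisfies $\mu=\frac12(\psi_0)_*\mu+\frac12(\psi_1)_*\mu$. Write $\mu_1=(\psi_1)_*\mu$, which is supported in $J$. Let $\hat X=0.5493\ldots$ be the fixed point of $g$.

### B. The single pendulum

A Hénon-like map $F_n(X,Y)=(h_n(X,Y),X)$ is a recurrence $X_{k+1}=h_n(X_k,X_{k-1})$. The renormalization of [7] eliminates every other term and rescales by a real affine map $S_n$, as follows. Given $z=(X,Y)$, set $X_0=S_nX$ and $X_{-2}=S_nY$. Solve $h_n(X_{-1},X_{-2})=X_0$ for $X_{-1}$ near $J$, and set $X_1=h_n(X_0,X_{-1})$. Then
$$z_-=(X_{-1},X_{-2}),\quad z_0=(X_0,X_{-1}),\quad z_+=(X_1,X_0),\qquad h_{n+1}(z)=S_n^{-1}h_n(z_+).$$

Let $P$ be the time-1 map of one pendulum. We assume the following at the amplitude $A=A^*$.

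**Hypothesis (F).** *For some $q\ge1$ and some real-analytic chart $\Xi$, the map $F_0=\Xi^{-1}P^q\Xi$ is Hénon-like and infinitely renormalizable. Moreover, for some $\varepsilon>0$ and $\theta<1$,*
$$|h_n(X,Y)-g(X)|+|S_nX-\psi_0X|\le\varepsilon\theta^n$$
*on a fixed complex neighborhood of $I^2$.*

By Theorem 4.1 of [7], this convergence holds for every infinitely renormalizable analytic Hénon-like map that is close enough to a 1D map. Section III E gives cases in which (F) is proved.

Fix a thin complex neighborhood $V=\{\operatorname{dist}(X,I)<\text{const}\}$, with $V^2$ well inside the neighborhood in (F). We may replace $F_0$ by a later $F_n$, composing the chart with the maps $z\mapsto z_-$. Thus $\varepsilon$ may be taken as small as we wish. The chart then has a small image near the real attractor, so the solutions issued from it extend holomorphically.

As $n\to\infty$,
$$z_0\to z_0^*=(\psi_0X,g^{-1}\psi_0X),\quad z_+\to z_+^*=(\psi_1X,\psi_0X),\quad z_-\to(g^{-1}\psi_0X,\psi_0Y),$$
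where $g^{-1}$ takes values near $J$. Hence all three maps send $V^2$ into a compact subset of itself, with Lipschitz constant at most $0.49$ in the maximum norm.

Composing the maps $z_0,z_+$ from level $m$ down to level $n$ produces $2^{m-n}$ boxes of diameter $O(0.49^{m-n})$. They shrink to a Cantor attractor $\mathcal O_n$, on which $F_n$ is an adding machine visiting the boxes cyclically [7]. Its unique invariant measure $\nu_n$ gives the boxes equal weight, so the $X$-marginal of $\nu_n$ tends to $\mu$. The fixed point of $F_m$ near $(\hat X,\hat X)$ gives the level-$m$ orbit of $P$. This orbit has period $q_m=2^mq$ and one point in each box.

Let $\sigma(c)$ be the largest Lyapunov exponent of (1) on the attractor, and define the critical set by
$$\mathcal C=\{c:\sigma(c)\le0\}.$$
Theorem 1(d) connects this definition with the period-doubling routes of [5]. If $M_m$ is the monodromy matrix of (1) along the level-$m$ orbit at $A^*$, the asynchronous residue is
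$$R_m(c)=\frac{1+\det M_m-\operatorname{tr}M_m}{2(1+\det M_m)},\qquad\det M_m=e^{-2\pi\gamma q_m}.$$

## III. Critical behaviors in two coupled PFDP's

The critical behaviors are governed by two universal functions:
$$a^*(X,s)=g'(X)\lim_{n\to\infty}\prod_{|w|=n}\Big(1-\frac{s}{\alpha^n\psi_w(X)}\Big),\tag{4}$$
$$\Phi(s)=\sum_{k\in\mathbb Z}2^{k-1}\int\ln\Big|1-\frac{s}{\alpha^ky}\Big|\,d\mu_1(y).\tag{5}$$
Clearly $\Phi(\alpha s)=2\Phi(s)$, and $\Phi$ is harmonic off $\Lambda=\{0\}\cup\bigcup_k\alpha^kJ$.

**Theorem 1.** *Assume (F). There is a constant $\kappa\ne0$ with the following properties.*

*(a) $q_n\,\sigma(\kappa\alpha^{-n}s)\to\Phi(s)$, together with all derivatives, uniformly on compact subsets of $\mathbb R\setminus\Lambda$.*

*(b) Near $c=0$, the set $\mathcal C$ consists of $0$ and one segment $\kappa\alpha^{-n}[s_-^{(n)},s_+^{(n)}]$ for each large $n$. The exponent $\sigma$ is negative inside each segment and has simple zeros at its ends. The numbers $s_\pm^{(n)}$ converge to universal limits*
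$$0.70<s_-<0.75,\qquad1.01<s_+<1.04 .$$
*In particular $\rho=s_+/s_-$ satisfies $4/3<\rho<3/2$.*

*(c) On this part of $\mathcal C$ there are exactly three behaviors as $m\to\infty$:*

- *At zero coupling, $R_m(\kappa\alpha^{-m}s)\to\frac12[1-a^*(\hat X,s)]$.*
- *At an end $c_e$ of a segment, $R_m(c_e+s/q_m)\to\frac12[1-e^{\sigma'(c_e)s}]$.*
- *At an interior point, $R_m(c)\to\frac12$.*

*(d) Consider periodic orbits at parameters $(A_m,c_m)\to(A^*,c)$ that converge to the attractor in the Hausdorff metric. They are eventually stable against asynchronous perturbations if $c$ is inside one of these segments, and eventually unstable if $c$ is between two of them.*

Thus $\sigma$ scales as $|c|^{\ln2/\ln|\alpha|}$ times a log-periodic factor that changes sign. Part (c) gives the scaling factors $\alpha$ and $2$. It also gives the critical residues $\frac12[1-g'(\hat X)]=1.3006$, $0$, and $\frac12$, all as measured in [5]. The segments displayed in [5] and [6] have end ratios $1.411$ and $1.399$, already within our bounds on $\rho$.

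### A. Renormalization of the asynchronous mode

Let $M(z,c)$ be the time-$q$ matrix of (1) in the chart, so that $M(z,0)=DF_0(z)$. Along an orbit $z_k=(X_k,X_{k-1})$ of $F_0$, let $\xi_k$ be the second chart component of the perturbation at $z_{k+1}$. This linear functional of $(\zeta,\dot\zeta)$ does not depend on $c$.

At $c=0$, the pair $(\xi_k,\xi_{k-1})$ is the perturbation at $z_k$. It is therefore a system of coordinates for all small $c$, and (1) becomes
$$\xi_{k+1}=a_0(z_k,c)\,\xi_k-d_0(z_k,c)\,\xi_{k-1}$$
with holomorphic coefficients. Eliminating every other $\xi_k$ gives a recurrence of the same form over $F_{n+1}$, with
$$a_{n+1}=a^+a^0-d^+-\frac{a^+d^0}{a^-},\qquad d_{n+1}=\frac{a^+d^0d^-}{a^-}.\tag{6}$$
The superscripts denote $a_n$ and $d_n$ evaluated at $z_+,z_0,z_-$.

As long as $a^-\ne0$, elimination is an invertible change of coordinates. It preserves multipliers, and the level-$n$ recurrence has Lyapunov exponent $q_n\sigma(c)$. At $c=0$ we have $a_n=\partial_Xh_n$ and $d_n=-\partial_Yh_n$. When $d_n=0$, Eq. (6) is the reduced recurrence of Kim and Kook [3,4].

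We next record some properties of (4). Since $\alpha\psi_0$ is the identity, passing from $n$ to $n+1$ only adds $2^n$ factors of the form $1+O(|\alpha|^{-n})$. The pole of the first factor $1-s/X$ is cancelled by $g'(X)$. Hence $a^*$ is holomorphic on $V\times\mathbb C$. Splitting words by their innermost letter and using (3) gives
$$a^*(X,s)=a^*(\psi_0X,s/\alpha)\,a^*(\psi_1X,s/\alpha),\qquad\partial_sa^*(0,0)=-g''(0).\tag{7}$$
Equation (3) also gives $\int\ln|g'|\,d\mu=2\int\ln|g'|\,d\mu$, so this finite integral vanishes. Using $\mu=\sum_{k\ge0}2^{-k-1}(\psi_0^k)_*\mu_1$, we obtain
$$\int\ln|a^*(X,s)|\,d\mu(X)=\Phi(s).\tag{8}$$

**Lemma 1.** *There are $c_0>0$ and a real $\beta$ such that, uniformly for $z\in V^2$ and $|\tau|<1$,*
$$a_n(z,c_0\alpha^{-n}\tau)\to a^*(X,\beta\tau),\qquad d_n(z,c_0\alpha^{-n}\tau)\to0 .$$

*Proof.* Choose $c_0$ so that $a_0$ and $d_0$ vary by at most $\varepsilon$ for $|c|\le c_0$. Put
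$$v_n(z,\tau)=a_n(z,c_0\alpha^{-n}\tau)-a_n(z,0).$$
We work in the space of bounded holomorphic functions on $V^2\times\{|\tau|<1\}$ that vanish at $\tau=0$.

As long as $v_0,\ldots,v_n$ are small, $|a^-|\ge1$ at these levels. Then $\|d_{k+1}\|\le C\|d_k\|^2$, and so $\|d_k\|\le C\varepsilon\theta^k$. By (F) and Cauchy estimates, Eq. (6) becomes
$$v_{n+1}=Tv_n+Q(v_n)+O(\varepsilon\theta^n),$$
where
$$Tv=g'(\psi_1X)\,v(z_0^*,\tau/\alpha)+g'(\psi_0X)\,v(z_+^*,\tau/\alpha),\qquad Q(v)=v(z_0^*,\tau/\alpha)\,v(z_+^*,\tau/\alpha).$$

Let $p(v)$ be $\partial_\tau v$ evaluated at $z=(0,g^{-1}(0))$, $\tau=0$. Since $g'(1)=\alpha$ and $g'(0)=0$, we have $p(Tv)=p(v)$ and $p(Q(v))=0$.

If $p(v)=0$, then $Tv=\tau g'(X)\chi(X)+\tau^2\omega(X,\tau)$ with bounded $\chi$ and $\omega$. The operator $T$ preserves this form. By (3) it sends $\chi$ to $(\chi\circ\psi_0+\chi\circ\psi_1)/\alpha$, and it multiplies $\sup|\omega|$ by at most $3.8/\alpha^2$. Hence $T$ has spectral radius at most $2/|\alpha|<1$ on $\ker p$, and is a strict contraction there in an equivalent norm. (This triangular structure appears in [4].)

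By (7), the function $e=-\tau\,\partial_sa^*(X,0)/g''(0)$ satisfies $Te=e$ and $p(e)=1$. Writing $v_n=p_ne+v_n^\perp$ with $v_n^\perp\in\ker p$, we get
$$p_{n+1}=p_n+O(\varepsilon\theta^n),\qquad v^\perp_{n+1}=Tv^\perp_n+Q(p_ne+v^\perp_n)+O(\varepsilon\theta^n).$$
For small $\varepsilon$, the second map is a uniform contraction on a ball of radius $C\varepsilon$. By induction $\|v_n\|=O(\varepsilon)$ for all $n$, which justifies the smallness assumed above.

Consequently $p_n$ has a limit $p_\infty$, and $v_n$ converges to the unique small fixed point of $T+Q$ with $p=p_\infty$. By (7), this fixed point is $a^*(X,\beta\tau)-g'(X)$ with $\beta=-p_\infty/g''(0)$. ∎

### B. The scaling direction is always present

Lemma 1 would be empty if $\beta$ vanished. A Sturm–Liouville identity excludes this, so no genericity assumption is needed.

**Lemma 2.** $\beta\ne0$.

*Proof.* Fix $n$ and put $l=2^n$. Choose a real $z=(X,Y)$ with $a_n(z,0)=0$ and $X=O(\theta^n)$. Undoing the eliminations turns $z$ into an orbit segment $X_{-l},\ldots,X_l$ of $F_0$, and hence into a pendulum trajectory. Let $t_-<0<t_+$ be the times at which $\xi_{-l},\xi_0,\xi_l$ are read.

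Let $\zeta(t,c)$ solve (1) with $\xi_{-l}=0$ and $\xi_0=1$. Then $\xi_l[\zeta]=a_n(z,c)$, which vanishes at $c=0$. Let $\tilde\zeta$ be the solution at $c=0$ with $\xi_0=0$ and $\xi_1=1$. Put
$$W[\zeta_1,\zeta_2]=e^{2\pi\gamma t}(\dot\zeta_1\zeta_2-\zeta_1\dot\zeta_2).$$
At $c=0$, the quantity $W[\tilde\zeta,\zeta]$ is constant, and
$$\tfrac{d}{dt}W[\partial_c\zeta,\zeta]=-e^{2\pi\gamma t}u'\zeta^2 .$$
We have $W[\partial_c\zeta,\zeta]=0$ at $t_-$, because both functions satisfy the same boundary condition there. At $t_+$, the functionals $W[\,\cdot\,,\zeta]$ and $\xi_l[\,\cdot\,]$ have the same kernel, so they are proportional. Therefore
$$\partial_ca_n(z,0)=-\frac{\xi_l[\tilde\zeta]}{W[\tilde\zeta,\zeta]}\int_{t_-}^{t_+}e^{2\pi\gamma t}u'(x(t))\,\zeta^2\,dt.\tag{9}$$

At $t=0$, the chart components of $\tilde\zeta$ and $\zeta$ are $(1,0)$ and $(*,1)$. Thus $|W[\tilde\zeta,\zeta]|$ equals a Jacobian of the chart and is bounded above. Also $|(\zeta,\dot\zeta)(0)|$ is bounded below. Since $u'>0$, the integral is at least its part over $[0,1]$, which is bounded below uniformly in $n$.

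Finally, $\xi_0[\tilde\zeta]=0$, so the level-$j$ recurrence gives
$$\xi_{2^{j+1}}[\tilde\zeta]=a_j(z^{(j)},0)\,\xi_{2^j}[\tilde\zeta],$$
where $z^{(j)}$ is $(X_{2^j},X_0)$ in level-$j$ coordinates. In these coordinates $X_0=S_j\cdots S_{n-1}X=O(\theta^j)$, so $X_{2^j}=1+O(\theta^j)$. Hence $a_j(z^{(j)},0)=\alpha+O(\theta^j)$, and $|\xi_l[\tilde\zeta]|\ge\text{const}\,|\alpha|^n$.

By (9), $|\partial_ca_n(z,0)|\ge\text{const}\,|\alpha|^n$. Lemma 1 gives $c_0\alpha^{-n}\partial_ca_n(z,0)\to-\beta g''(0)$, so $\beta\ne0$. ∎

We set $\kappa=c_0/\beta$.

### C. The sign of $\Phi$

**Lemma 3.** *On the real line, $\{\Phi\le0\}=\{0\}\cup\bigcup_k\alpha^k[s_-,s_+]$, with $s_\pm$ bounded as in Theorem 1. The zeros $s_\pm$ are simple, and $\Phi<0$ between them.*

*Proof.* The eight intervals $\psi_1\psi_w(I)$ with $|w|=3$ each have $\mu_1$-mass $1/8$. Their ends are points $y_j=g^j(0)$, which follow from (2) and
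$$y_1=1,\qquad y_{2j}=y_j/\alpha,\qquad y_{2j+1}=g(y_j/\alpha).$$
Table I lists outward-rounded enclosures in pairs. The function $D_i(s)$ is the average, over the $i$th pair, of the distance from $s$ to the farther end of each enclosure.

**Table I.**

| $i$ | First interval | Second interval | $D_i(s)$ |
|---|---|---|---|
| 1 | $[y_3,y_{19}]\subset[.758,.762]$ | $[y_{27},y_{11}]\subset[.769,.778]$ | $\max(.770-s,\ s-.7635,\ .010)$ |
| 2 | $[y_{15},y_{31}]\subset[.820,.837]$ | $[y_{23},y_7]\subset[.853,.861]$ | $\max(.849-s,\ s-.8365,\ .0205)$ |
| 3 | $[y_5,y_{21}]\subset[.961,.965]$ | $[y_{29},y_{13}]\subset[.971,.978]$ | $\max(.9715-s,\ s-.966,\ .0085)$ |
| 4 | $[y_9,y_{25}]\subset[.993,.997]$ | $[y_{17},y_1]\subset[.999,1]$ | $\max(.9985-s,\ s-.996,\ .0035)$ |

The table gives $0.227<-2\int\ln y\,d\mu_1<0.244$. Expanding the terms $k\ne0$ of (5), we find for $0.7\le s\le1.04$
$$2\Phi(s)=\int\ln|s-y|\,d\mu_1+\ln s-2\int\ln y\,d\mu_1+\int B(s/y)\,d\mu_1,\tag{10}$$
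where
$$B(v)=2\ln|\alpha|-\sum_{i\ge1}\frac{2v^i}{i(\alpha^i-2)}-\sum_{i\ge1}\frac{v^{-i}}{i(2\alpha^i-1)},\qquad2\ln|\alpha|=1.8349\ldots$$

*Bounds on $B$.* For $0.7\le v\le1.38$, both series alternate with decreasing terms. Including their signs, they begin
$$0.44416v-0.23449v^2+0.03771v^3,\qquad0.16651v^{-1}-0.04337v^{-2}+0.01030v^{-3}.$$
These three-term sums are upper bounds. The first increases with $v$ and the second decreases. On each of $[0.75,0.85]$, $[0.85,1]$, and $[1,1.35]$, evaluating each sum at its worse endpoint gives a total below $0.402$.

The two-term sums are lower bounds. They are concave in $v$ and in $1/v$ respectively, and their endpoint values exceed $0.166$ and $0.097$. Hence
$$B<2.24\ \text{ on }[0.75,1.35],\qquad B>2.09\ \text{ on }[0.7,1.38].$$

*Negative values.* Let $0.75\le s\le1.01$. Jensen's inequality on each pair gives
$$2\Phi(s)\le2.484+\tfrac14\ln\Pi(s),\qquad\Pi=s^4D_1D_2D_3D_4 .$$

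- On $[0.75,0.857]$, we have $D_1D_2\le0.002$, while $s^4D_3D_4$ decreases from a value below $0.0175$. So $\Pi\le3.5\times10^{-5}$.
- On $[0.857,0.963]$, we have $\Pi=s^4(s-.7635)(s-.8365)(.9715-s)(.9985-s)$, so $\ln\Pi$ is concave. At $s=0.906$, $\Pi<4.05\times10^{-5}$ and $-0.26<(\ln\Pi)'<0$. The tangent line gives $\Pi<4.2\times10^{-5}$.
- On $[0.963,1.01]$, we have $D_3D_4\le6.2\times10^{-4}$ and $s^4D_1D_2\le0.045$. So $\Pi\le2.8\times10^{-5}$.

Since $\frac14\ln(4.2\times10^{-5})<-2.519$, it follows that $\Phi<0$ on $[0.75,1.01]\supset J$.

*Positive values.* Using the nearer ends in Table I, the first integral in (10) exceeds $-1.826$ at $s=0.70$ and $-2.209$ at $s=1.04$. Therefore
$$2\Phi(0.70)>-1.826-0.357+0.227+2.09>0,$$
$$2\Phi(1.04)>-2.209+0.039+0.227+2.09>0.$$

*Zeros.* Termwise differentiation of (5) shows that $\Phi''<0$ in the gap between $\alpha^{-2}J$ and $J$. At the points $1.01\alpha^{-2}$, $1.04\alpha^{-2}$, $0.70$, $0.75$ of this gap, the signs of $\Phi$ are $-,+,+,-$. Thus the gap contains exactly two zeros, $\alpha^{-2}s_+$ and $s_-$, and both are simple. The relation $\Phi(\alpha s)=2\Phi(s)$ gives the rest. ∎

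### D. Proof of Theorem 1

Lemma 1 applies to $c=\kappa\alpha^{-n}s$ for $|s|<|\beta|$. Any bounded range of $s$ reduces to this one on replacing $(n,s)$ by $(n-k,\alpha^{-k}s)$ with $k$ fixed.

*An upper bound for all $s$.* In the norm $\max(|\xi_k|,\eta|\xi_{k-1}|)$, one step of the level-$n$ recurrence has norm at most $\max(|a_n|+|d_n|/\eta,\ \eta)$. Integrate its logarithm against $\nu_n$, let $n\to\infty$, and then let $\eta\to0$. By (8),
$$\limsup_{n\to\infty}q_n\sigma(\kappa\alpha^{-n}s_n)\le\Phi(s)\qquad\text{whenever }s_n\to s.\tag{11}$$

*Part (a).* Let $s$ range over a compact subset of $\mathbb C\setminus\Lambda$. By (4), $a^*(X,s)\ne0$ on the support of $\mu$. So for some $\delta>0$ and all large $n$, we have $|a_n|\ge2\delta$ and $|d_n|\le\delta^2/2$ near $\mathcal O_n$.

The ratios $r_k=\xi_{k+1}/\xi_k$ obey
$$r_k=a_n(z_k)-d_n(z_k)/r_{k-1}.$$
This map preserves $\{|r|\ge\delta\}$ and contracts it by a factor $1/2$. Each two-sided orbit near $\mathcal O_n$ therefore carries a unique solution in this set. It is holomorphic in $s$ and satisfies $r_k=a_n(z_k)+O(\|d_n\|)$.

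This solution spans the dominant direction, because the determinant is $d_n$. Hence $q_n\sigma=\int\ln|r|\,d\nu_n$. These functions are harmonic in $s$ and converge locally uniformly to $\Phi$, so their derivatives converge too.

*Part (b).* The sets $\kappa\alpha^{-n}[\frac12,\frac12\alpha^2]$ cover a punctured neighborhood of $c=0$. For $s\in[0.75,1.01]$, Lemma 3, Eq. (11), and compactness give $\sigma<0$ for all large $n$. The rest of $[\frac12,\frac12\alpha^2]$ avoids $\Lambda$. There, part (a) and Lemma 3 give exactly two simple zeros, converging to $s_\pm$.

Equation (11) at $s=0$ gives $\sigma(0)\le0$. Upper semicontinuity of $\sigma$, applied along points between the segments, gives $\sigma(0)\ge0$.

*Part (d).* Suppose $\sigma(c)<0$. By subadditivity, the logarithm of the norm of some fixed iterate of $M$ has negative average on the attractor. By unique ergodicity, the invariant measures of the periodic orbits converge to that of the attractor. The same average along these orbits is therefore eventually negative, and bounds their multipliers exponentially in the period.

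Between the segments, the strictly invariant cone $|r|\ge\delta$ persists under small changes of the parameters and of the orbit. The growth rate in this cone varies continuously. The exponents of the orbits thus converge to $\sigma(c)>0$.

*Part (c).* At an interior point, the argument just given shows that $\operatorname{tr}M_m\to0$. Hence $R_m\to\frac12$.

At zero coupling, write $M_m$, up to conjugacy, as a product of $2^k$ matrices of level $m-k$. By Lemma 1 and (7),
$$\operatorname{tr}M_m(\kappa\alpha^{-m}s)\to\prod_{|w|=k}a^*(\psi_w\hat X,\alpha^{-k}s)=a^*(\hat X,s).$$

At an end $c_e$, fix a level $n$ at which the construction of part (a) applies in a complex neighborhood of $c_e$. For large $m$, the dominant multiplier of the level-$m$ orbit is $\lambda_m=\prod r_k$, taken over $2^{m-n}$ steps.

This orbit visits the level-$m$ boxes in the same cyclic order as any orbit in $\mathcal O_n$. By the contraction, corresponding ratios $r_k$ differ by $O(0.49^m)$. Summing over one period and averaging over $\nu_n$ gives
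$$\ln|\lambda_m(c)|=q_m\sigma(c)+O(0.98^m),$$
uniformly near $c_e$. For real $c$, the sign of $r_k$ is constant on each box of some fixed level. Each such box is visited an even number of times, so $\lambda_m>0$. Thus $\lambda_m(c_e+s/q_m)\to e^{\sigma'(c_e)s}$, while the other multiplier tends to zero. ∎

### E. Cases in which (F) is proved

**Proposition.** *For every $\omega_0>0$ and all sufficiently small $\gamma>0$, (F) holds at infinitely many amplitudes.*

*Proof.* The Melnikov function of the separatrix of the inverted state is proportional to
$$4\gamma\omega_0^3\sinh(\pi/2\omega_0)+\pi A\sin2\pi t_0 .$$
For small $\gamma$ there is therefore a quadratic homoclinic tangency on the phase cylinder, which unfolds with nonzero speed in $A$ [11]. We repeat the standard rescaling [12], since we need it on a complex domain.

The saddle has multipliers $0<\lambda_s<1<\lambda_u$ with $\lambda_s\lambda_u<1$. Take analytic coordinates $(y,w)$ in which its local stable and unstable manifolds are the axes. For $(y_0,w_k)$ in a small complex bidisc of radius $\delta$, the contraction principle gives a unique orbit with these boundary values. Along it $\sum_j(|y_j|+|w_j|)=O(\delta)$, and hence
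$$y_k=\lambda_s^ky_0e^{O(\delta)},\qquad w_0=\lambda_u^{-k}w_ke^{O(\delta)},$$
with holomorphic exponents.

A fixed iterate of $P$ maps a neighborhood of a point $(0,w^-)$ to a neighborhood of $(y^+,0)$. With $\Delta=w-w^-$, it has the form
$$\bar y=y^++b_1\Delta+O(|y|+|\Delta|^2),\qquad\bar w=\epsilon+b_2\Delta^2+b_3y+O(|y|^2+|y\Delta|+|\Delta|^3).$$
Here $b_1b_2\ne0$ and $\epsilon$ is the unfolding parameter.

Put $w_k=w^-+\lambda_u^{-k}X$ and $y_0=y^++b_1\lambda_u^{-k}Y$. By Cauchy estimates and $\lambda_s\lambda_u<1$, the return map satisfies
$$\bar Y=X+o(1),\qquad e_1\bar X+e_2\bar Y=E+b_2X^2+o(1)$$
on any fixed complex bidisc as $k\to\infty$. The coefficients are $e_1=1+O(\delta)$, $e_2=O(1)$, and
$$E=\lambda_u^{2k}\big[\epsilon-\lambda_u^{-k}w^-e^{O(\delta)}+O(\lambda_s^k)\big].$$

Take $\bar Y$ as the new first coordinate and make an affine change. This gives Hénon-like maps $(b-X^2+o(1),X)$, in which $b$ sweeps $[1,2]$ continuously over an interval where $|\epsilon|\asymp\lambda_u^{-k}$. Near the Feigenbaum quadratic map, the infinitely renormalizable maps form a hypersurface that the quadratic family crosses transversally [7, Sec. 4]. Every large $k$ therefore supplies an amplitude satisfying (F). ∎

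Theorem 1 also holds unconditionally for linearly coupled quadratic maps $h(X)=1-A^*X^2$ at the Feigenbaum point. Here $d_n=0$, the convergence in (F) is known [13], and (9) is replaced by $\partial_ca_n(0,0)=-(h^{2^n-1})'(1)$. The same product as in Lemma 2 shows that this has order $|\alpha|^n$.

## IV. Extension to many coupled PFDP's

Let $L$ be the Laplacian of a connected undirected graph with positive weights, and consider
$$\ddot x_m=f(x_m,\dot x_m,t)-c\sum_lL_{ml}\,u(x_l),\qquad m=1,\ldots,N.$$
Let $\ell_1,\ldots,\ell_{N-1}$ be the nonzero eigenvalues of $L$. Diagonalizing $L$ gives (1) with $c$ replaced by $\ell_jc$ [9]. The critical set is therefore $\mathcal C_L=\bigcap_j\ell_j^{-1}\mathcal C$. Define the spread of the spectrum modulo $\alpha^2$ by
$$\Sigma(L)=\min_{k_1,\ldots,k_{N-1}\in\mathbb Z}\ \frac{\max_j\alpha^{2k_j}\ell_j}{\min_j\alpha^{2k_j}\ell_j}.$$

**Theorem 2.** *Assume (F).*

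*(a) If $\Sigma(L)<\rho$, then near $c=0$ the set $\mathcal C_L$ consists of $0$ and exactly one segment per factor $\alpha$. The ratio of the ends of these segments tends to $\rho/\Sigma(L)$.*

*(b) If $\Sigma(L)>\rho$, then $0$ is an isolated point of $\mathcal C_L$.*

*In both cases, each mode shows one of the three behaviors of Theorem 1(c) at every point of $\mathcal C_L$ near $0$.*

*Proof.* Write $c=\kappa\alpha^{-n}s$, with $s>0$ in a fixed compact interval. The segments of $\mathcal C$ on the same side of $0$ as $c$ have indices $n+2k$. Hence $c\in\mathcal C_L$ exactly when there are integers $k_j$ with
$$\alpha^{2k_j}\ell_js\in[s_-^{(n+2k_j)},s_+^{(n+2k_j)}]\qquad\text{for all }j.$$
The $k_j$ are bounded, and these intervals converge to $[s_-,s_+]$. If $\Sigma>\rho$, the condition fails for all large $n$.

Suppose $\Sigma<\rho$, and let $\tilde\ell_j=\alpha^{2k_j}\ell_j$ attain the minimum. Any choice of the $k_j$ other than a common shift of this one has ratio at least $\alpha^2/\Sigma>\rho$, and is excluded for large $n$. For the minimizing choice, the admissible $s$ form an intersection of intervals. It converges to $[s_-/\min_j\tilde\ell_j,\ s_+/\max_j\tilde\ell_j]$, which has positive length. Common shifts merely relabel $n$. The last assertion is Theorem 1(c) applied to each mode. ∎

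Now take the rings of [5], in which each pendulum is coupled to $K$ neighbors on each side with weight $1/(2K+1)$. With $\phi=(2K+1)/N$, the eigenvalues are
$$\ell_j=\frac4{2K+1}\sum_{k=1}^K\sin^2\frac{\pi jk}N=1-\frac{\sin\pi j\phi}{(2K+1)\sin(\pi j/N)} .$$

**Corollary.** *Assume (F). If $\phi\ge7/8$, the ring has infinitely many critical segments accumulating at $c=0$. If $\phi\le4/5$, the zero-coupling critical point is isolated.*

*Proof.* The number $(2K+1)(\ell_j-1)$ is a sum of roots of unity over the $N-2K-1$ uncoupled sites. Hence $|\ell_j-1|\le(1-\phi)/\phi$. For $\phi\ge7/8$ this gives
$$\Sigma\le\frac1{2\phi-1}\le\frac43<\rho .$$

For $\phi\le4/5$ it suffices to show that $3/2\le\ell_2/\ell_1\le4$, since then $\Sigma\ge\min(3/2,\alpha^2/4)>\rho$. The ratio $\ell_2/\ell_1$ is a weighted mean of the numbers $4\cos^2(\pi k/N)$, $1\le k\le K$. It is thus at most $4$, and it is at least $2$ when $\phi\le1/2$.

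For $1/2\le\phi\le4/5$, the inequality $\sin t\le t$ gives
$$\ell_1\le1-\frac{\sin\pi\phi}{\pi\phi},\qquad\ell_2\ge1+\frac{|\sin2\pi\phi|}{2\pi\phi}.$$
So $\ell_2\ge\frac32\ell_1$ follows from $|\sin2\pi\phi|+3\sin\pi\phi\ge\pi\phi$. This holds at both endpoints, and its left side is concave on the interval. ∎

The ring $N=4$, $K=1$ examined in [5] belongs to the second case. The extrapolation from that example to all nonglobal couplings fails at $N=8$, $K=3$, where the only nonzero eigenvalues are $6/7$ and $8/7$.

This failure can also be seen from the data of [5], without using (F). Their two-pendulum segment $[0.343687,0.484777]$ leaves the segment $[0.4010,0.4242]$ for this ring, in addition to the unbounded one.

Survival does not require dense coupling. A star has nonzero eigenvalues $1$ and $N$, so stars with $5\le N\le8$ have $\Sigma<4/3$ and keep infinitely many segments. The four-node star has $\Sigma=\alpha^2/4>3/2$ and loses them, although its eigenvalue ratio is smaller.

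## V. Summary

Under hypothesis (F), the weak-coupling stability of the synchronous Feigenbaum attractor is governed by the explicit universal functions (4) and (5). They give one critical segment per factor $\alpha$, exactly three critical behaviors, and a universal end ratio $\rho$. On a network, the segments survive or disappear according as $\Sigma(L)<\rho$ or $\Sigma(L)>\rho$, and global coupling is not required.

The results are unconditional for coupled quadratic maps and for the weakly damped pendulum cascades of Sec. III E. Those cascades arise near a separatrix. For the cascades of [5] that start from the stationary point at $\gamma=0.1$, $\omega_0=0.5$, hypothesis (F) is supported by the numerical work there but is not proved here. We have not classified the critical set away from zero coupling or treated the borderline case $\Sigma(L)=\rho$.
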